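\documentclass{amsart}
\usepackage{geometry,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Flat connections on finite groups]{\rm\large Flat connections on finite groups and nonassociative cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the full moduli space of flat $U(N)$-Yang-Mills connections on any finite group with any bicovariant $*$-calculus, and hence on its cochain twists, which include the octonions and all higher Cayley-Dickson algebras. On the cube $\Z_2^n$ a gauge class is an exact $N$-fold covering by faces, with a positive number for each direction of each face, and the moduli space has dimension $N2^{n-1}$. We also compute the logarithm of the number of families of solutions to within $O(2^n\log n/n)$. For $N=1$ this improves the error $O(2^nn^{-1/4})$ known for partitions of the cube into subcubes and determines a new term, of order $2^n/\sqrt n$.
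\end{abstract}

\maketitle

\section{Introduction}

Gauge theory in the noncommutative geometry of a finite group is nonlinear even for $U(1)$, because functions and 1-forms do not commute. Its flat connections therefore carry much more information than holonomy. Majid \cite{Ma:gau} showed that the theory survives a cochain twist, so that the same moduli space governs gauge fields on nonassociative algebras such as the octonions, which are a twist of the cube $\Z_2^3$ \cite{AM}.

Complete descriptions of this moduli space seem to be available only for $U(1)$ and for a few small groups. The permutation group $S_3$ was treated by Majid and Raineri \cite{MR}, and $\Z_2^2,\Z_2^3$ in \cite[Section 5.3]{Ma:gau}, by an analysis of cases according to which components vanish. For a general group, the flat connections with constant coefficients in $\{0,1\}$ were identified in \cite{Ma:yan} with subsets closed under conjugation. Here we solve the problem for all finite groups, all bicovariant $*$-calculi and all $U(N)$.

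Section~2 recalls the setting and writes flatness as a set of operator relations. Section~3 contains the main result, Theorem~\ref{main}. It says that a flat connection is uniquely a direct sum of rank one pieces, each living on a coset and given by some positive constants and a character. We also classify the closed gauge orbits when hermiticity is dropped. Section~4 specialises to $\Z_2^n$, where the pieces live on faces, and recovers the list in \cite{Ma:gau} for the octonions.

Section~5 determines how long such a list is in general. Let $f_N(n)$ be the number of families of flat $U(N)$ connections on $\Z_2^n$, one for each exact $N$-fold covering by faces. For fixed $N$ we find
\[ 2^{-n}\log f_N(n)=\frac N2\log n+c_N+\sqrt{\frac yn}+O\Big(\frac{\log n}n\Big),\]
where
\begin{equation}\label{const}
y=\sqrt{2N+1}-1,\qquad c_N=\log\frac{N^N}{N!}-\frac N2\log y+\frac{y-3N}4 .
\end{equation}
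The families of top dimension obey the same formula without the square root.

We note that $f_1(n)$, the number of partitions of the cube into subcubes, has a literature of its own. It counts bijective commutative Boolean networks \cite{BGT}, which one can view as set-theoretic relatives of flat connections. Alon, Balogh and Potapov \cite{ABP} found $2^{-n}\log f_1(n)$ up to $O(1)$. Very recently Guo, Kuang and Wang \cite{GKW} obtained the constant $c_1$, with error $O(n^{-1/4})$ above and $O(n^{-1/3}\log^{4/3}n)$ below. What is new for $N=1$ is the term in $n^{-1/2}$ and the error bound. The latter has the same order as the gap between the Br\'egman and Schrijver bounds for perfect matchings of the cube, see \cite{ABP}. We do not determine the next term.

\section{Gauge theory on finite groups and their twists}

\subsection{Connections as operators}

Let $G$ be a finite group and let $\CC\subseteq G\setminus\{e\}$ be closed under conjugation and inversion. Such subsets label the bicovariant $*$-calculi on $G$, see \cite{Wor,Ma:yan}. The 1-forms have a basis $\{e_a\}_{a\in\CC}$ over the functions, with
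\[ e_af=(R_af)e_a,\qquad (R_af)(x)=f(xa),\qquad \theta=\sum_ae_a .\]
The 2-forms are the tensor square of the 1-forms modulo the elements fixed by the braiding $\Psi(e_a\otimes e_b)=e_{aba^{-1}}\otimes e_a$. In particular $\theta\wedge\theta=0$. The differential $\extd$ is the graded commutator with $\theta$.

A connection is $\alpha=\sum\alpha^ae_a$ with $\alpha^a:G\to M_N(\C)$, and $\gamma:G\to U(N)$ acts on it by $\alpha\mapsto\gamma^{-1}\alpha\gamma+\gamma^{-1}\extd\gamma$. In terms of $\phi=\alpha+\theta$ we have
\[ \phi^a(x)\mapsto\gamma(x)^{-1}\phi^a(x)\gamma(xa),\qquad F(\alpha)=\extd\alpha+\alpha\wedge\alpha=\phi\wedge\phi .\]
A {\em $U(N)$ connection} is one that is hermitian, meaning $\phi^{a^{-1}}(xa)=\phi^a(x)^\dagger$. For $N=1$ this is the reality condition of \cite{Ma:gau,MR}. A positive definite Yang-Mills action $\|F\|^2$ is homogeneous of degree four in $\phi$, so it vanishes at its critical points. The flat connections are therefore all of the source-free classical solutions.

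Following \cite{Ma:gau} we put $\rho_a=\phi^aR_a$, which we regard as an operator on $\ell^2(G,\C^N)$. Flatness says that $\sum\phi^a(R_a\phi^b)e_a\otimes e_b$ is fixed by $\Psi$. Since $\rho_a\rho_b=\phi^a(R_a\phi^b)R_{ab}$, flatness and hermiticity become respectively
\begin{equation}\label{rel}
\rho_a\rho_b=\rho_{aba^{-1}}\rho_a,\qquad \rho_a^\dagger=\rho_{a^{-1}} .
\end{equation}

By a {\em module} we mean a finite-dimensional Hilbert space with an orthogonal grading $\CK=\bigoplus_{x\in G}\CK_x$ and operators $\rho_a$ that send $\CK_{xa}$ to $\CK_x$ and obey (\ref{rel}). Modules are equivalent if they are intertwined by a unitary that preserves the grading. Thus gauge classes of flat $U(N)$ connections are the classes of modules with $\dim\CK_x=N$ for all $x$. A module is a $*$-representation of the algebra generated by the $\rho_a$ and the projections onto the $\CK_x$. It is therefore an orthogonal sum of irreducible modules, uniquely up to order and equivalence.

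\subsection{Cochain twists}

Suppose that a Hopf algebra $H$ acts covariantly on the calculus and that $J\in H\otimes H$ is a cochain. In \cite[Section 3.2]{Ma:gau} the fields are $H$-module maps from an $H$-covariant coalgebra $B$ to the forms, multiplied by convolution. The product of forms is twisted by $J^{-1}$ and the coproduct of $B$ by $J$. These two factors cancel in a convolution, so curvature and gauge transformations are unchanged as linear maps.

We take $B=H\otimes M_N(\C)^*$, with $H$ multiplying the first factor. A field is freely determined by its restriction to $1\otimes M_N(\C)^*$, which is a matrix of forms, and convolution becomes matrix multiplication. We carry over the reality conditions by this identification. All of our moduli spaces are then equally those of the twisted theory. For $G=\Z_2^n$, with $H$ the functions on the dual group, the twists include the Clifford and Cayley-Dickson algebras of dimension $2^n$ \cite{AM}.

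\section{Moduli of flat $U(N)$-Yang-Mills connections}

We first construct some irreducible modules and then show that there are no others.

\subsection{Elementary solutions}

Let $S\subseteq\CC$ be a subset, possibly empty, that is closed under inversion and under conjugation by its own elements. We use the group
\[ G_S=\langle g_a,\ a\in S\ |\ g_ag_b=g_{aba^{-1}}g_a,\ g_ag_{a^{-1}}=1\rangle\]
of Majid and Rietsch \cite{MRi}. It maps onto $\langle S\rangle\subseteq G$ by $\pi(g_a)=a$. The kernel $Z_S$ is central, because $gg_bg^{-1}=g_{\pi(g)b\pi(g)^{-1}}$ for all $g\in G_S$. It has finite index and so is finitely generated.

An {\em elementary datum} $(X,S,\lambda,\chi)$ consists of such an $S$, a coset $X=x\langle S\rangle$, a character $\chi:Z_S\to U(1)$ and a function
\[ \lambda:S\to\R_{>0},\qquad \lambda_{b^{-1}}=\lambda_b=\lambda_{aba^{-1}}\quad(a,b\in S).\]
Given these, consider the functions $\psi:G_S\to\C$ with $\psi(\zeta g)=\chi(\zeta)\psi(g)$ for $\zeta\in Z_S$, with norm $\|\psi\|^2=\sum_{g\in G_S/Z_S}|\psi(g)|^2$. Those supported on $\pi^{-1}(h)$ are given degree $xh$. We set
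\[ (\rho_a\psi)(g)=\lambda_a\psi(gg_a)\quad(a\in S),\qquad \rho_a=0\quad(a\notin S).\]
Equivalently, if $h\mapsto\hat h$ is a section of $\pi$, the nonzero components are
\begin{equation}\label{elem}
\phi^a(xh)=\lambda_a\,\chi\big(\hat h\,g_a\,(\widehat{ha})^{-1}\big),\qquad h\in\langle S\rangle,\ a\in S .
\end{equation}
The relations (\ref{rel}) are clear for $a,b\in S$. If $a\notin S$ then both sides vanish. If $a\in S$ and $b\notin S$ then $aba^{-1}\notin S$, and again both sides of the first relation vanish. So we have a module. It is irreducible, since its fibres over $X$ are lines permuted transitively by the nonzero $\rho_a$ and its other fibres are zero.

The datum can be read off from the module. Indeed $X$ is the support, $S=\{a:\rho_a\ne0\}$, $\lambda_a=\|\rho_a\|$, and $Z_S$ acts by $\chi$ in the representation $g_a\mapsto\rho_a/\lambda_a$.

\subsection{The general solution}

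\begin{theorem}\label{main}
For any $G,\CC$ and $N$, the gauge classes of flat $U(N)$ connections are in bijection with the finite multisets of elementary data $(X_j,S_j,\lambda_j,\chi_j)$ such that every point of $G$ lies in $X_j$ for exactly $N$ values of $j$. The corresponding connection is $\alpha=\phi-\theta$, with $\phi$ the direct sum of the fields (\ref{elem}).
\end{theorem}

\begin{proof}
By the above it suffices to show that each irreducible module $\CK$ is elementary and that the base point $x\in X$ is immaterial. From (\ref{rel}),
\[ \rho_a\rho_{a^{-1}}\rho_b=\rho_a\rho_{a^{-1}ba}\rho_{a^{-1}}=\rho_b\rho_a\rho_{a^{-1}},\qquad \rho_a\rho_{a^{-1}}=\rho_{a^{-1}}\rho_a .\]
Thus $\rho_a\rho_a^\dagger=\rho_a^\dagger\rho_a$ commutes with every $\rho_b$. It also preserves the grading, so by Schur's lemma it is a scalar $\lambda_a^2$, with $\lambda_a=\lambda_{a^{-1}}\ge0$. Let $S=\{a:\lambda_a>0\}$, so that $\rho_a/\lambda_a$ is unitary for $a\in S$. Taking norms in (\ref{rel}) gives $\lambda_{aba^{-1}}=\lambda_b$ for $a\in S$. Hence $S$ and $\lambda$ have the required form and $u(g_a)=\rho_a/\lambda_a$ defines a unitary representation of $G_S$.

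Now $u(g)$ sends $\CK_x$ onto $\CK_{x\pi(g)^{-1}}$. An element of $Z_S$ therefore preserves the grading and commutes with all the $\rho_a$, so $Z_S$ acts by a character $\chi$. Choose any $x$ with $\CK_x\ne0$ and a unit vector $k_0\in\CK_x$. Up to a phase, $u(g)k_0$ depends only on $\pi(g)$. These vectors span a submodule with one line over each point of $X=x\langle S\rangle$, and this must be all of $\CK$. The map $k\mapsto\psi_k$, where $\psi_k(g)=\langle k_0,u(g)k\rangle$, is then an equivalence with the module of Section~3.1 based at $x$. As $x$ was any point of the support, all base points give equivalent modules.
\end{proof}

In particular, every flat $U(N)$ connection is assembled from Abelian ones, although these generally live on proper subsets of $G$.

\subsection{Examples}

Let $G$ be a permutation group $S_k$, with $\CC$ the transpositions. A subset $S$ as above consists of all transpositions within the blocks of a partition of $\{1,\dots,k\}$. The $g_a$ for consecutive transpositions in each block generate $G_S$ and obey the Coxeter relations, so $Z_S$ is trivial, cf.\ \cite{MRi}. Hence a flat $U(N)$ connection is an exact $N$-fold covering of $S_k$ by cosets of Young subgroups, each carrying one positive number for each of its blocks of size at least two. In the case $k=3$, $N=1$ of \cite{MR}, the whole group gives a half-line. The other coverings are the matchings of the Cayley graph $K_{3,3}$, and they fill out six closed octants.

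For the periodic lattice $\Z_L^n$ with $L\ge3$ and the nearest-neighbour calculus, $S$ is given by a set $I$ of directions, $G_S=\Z^I$ and $Z_S=(L\Z)^I$. The pieces are coordinate subtori, with a positive number and a Wilson loop phase for each of their directions.

\subsection{Connections without hermiticity}

The method also applies to arbitrary $\phi^a$, with $\gamma:G\to GL_N(\C)$. The flat connections now form a closed invariant set of representations of the Cayley quiver. For quiver representations, an orbit is closed exactly when the representation is semisimple, and each orbit closure contains one closed orbit \cite{LP}.

The first relation of (\ref{rel}) shows that $\ker\rho_a$ is a graded invariant subspace, so on a simple representation each $\rho_a$ is zero or invertible. Hence $S=\{a:\rho_a\ne0\}$ is closed under conjugation by its own elements, and each such conjugation permutes $S$ because $S$ is finite. The $\rho_a$ represent the group $\tilde G_S$ defined by the relations $g_ag_b=g_{aba^{-1}}g_a$ alone. Its kernel $\tilde Z_S$ over $\langle S\rangle$ is central as before. The construction of Section~3.1 and the second paragraph of the proof apply with $\lambda=1$, using a linear functional on $\CK_x$ in place of $\langle k_0,\ \rangle$. We conclude that {\em the closed orbits correspond to the multisets of triples $(X,S,\chi:\tilde Z_S\to\C^\times)$ whose cosets cover $G$ exactly $N$ times}.

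\section{Flat connections on $\Z_2^n$ and the octonions}

Let $G=\Z_2^n$, $n\ge1$, with $\CC$ the standard basis. Every subset $S$ is allowed and $G_S=\Z_2^S$, so there are no phases. The cosets are the faces of the cube, including its vertices and the cube itself. An {\em $N$-covering} assigns multiplicities $m_X\ge0$ to the faces so that $\sum_{X\ni x}m_X=N$ for all $x$.

\begin{corollary}\label{cube}
The moduli space of flat $U(N)$ connections on $\Z_2^n$, or on any of its twists, is the disjoint union over $N$-coverings $m$ of the families
\[ \prod_X{\rm Sym}^{m_X}\big(\R_{>0}^{\dim X}\big),\]
where ${\rm Sym}^k$ denotes unordered $k$-tuples. The largest dimension of a family is $N2^{n-1}$. It is attained exactly when $m$ uses only edges and squares.
\end{corollary}

\begin{proof}
The first part is Theorem~\ref{main}. For the second, $\dim X\le|X|/2$ with equality just for $\dim X=1,2$, while $\sum m_X|X|=N2^n$.
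\end{proof}

For $N=1$ the recipe is to partition the cube into faces and choose numbers $\lambda_{X,i}>0$. One sets $\phi^i(x)=\lambda_{X,i}$ if $i$ is a direction of the part $X$ containing $x$, and $\phi^i(x)=0$ otherwise.

{\bf For $n=3$, $N=1$} we recover the three cases found for the octonions in \cite{Ma:gau}. Case (i) is the partition with one part. Case (ii) consists of the partitions in which some direction is unused. As the square has 8 partitions and the edge has 2, there are $3\cdot8^2-3\cdot2^4+1=145$ of these. Case (iii) consists of two antipodal vertices and a perfect matching of the remaining hexagon, which gives 8 more. The total agrees with the known value $f_1(3)=154$.

{\bf For $n=4,5$, $N=1$} the values recorded in \cite{ABP} show that there are $89512$ and $71319425714$ families, of dimensions up to $8$ and $16$ respectively.

\section{The number of families on $\Z_2^n$}

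Let $f_N(n)$ be the number of families in Corollary~\ref{cube} and $f^{\rm top}_N(n)$ the number of those with dimension $N2^{n-1}$. Throughout this section $N$ is fixed, $n$ is large and implied constants depend only on $N$.

\begin{theorem}\label{count}
With $y$ and $c_N$ as in (\ref{const}),
\begin{align*}
2^{-n}\log f_N(n)&=\frac N2\log n+c_N+\sqrt{\frac yn}+O\Big(\frac{\log n}n\Big),\\
2^{-n}\log f^{\rm top}_N(n)&=\frac N2\log n+c_N+O\Big(\frac{\log n}n\Big).
\end{align*}
\end{theorem}

Section~5.1 reduces this to two estimates for tilings, which are proved in Sections~5.2 and~5.3.

\subsection{Reduction to tilings}

Let $W=\Z_2^n\times\{1,\dots,N\}$ and $\Delta=|W|\log n/n$. An {\em edge} or {\em square} of $W$ is a subset that projects bijectively onto a face of dimension 1 or 2. Each point lies in $d=Nn$ edges and $D=N^3\binom n2$ squares. Fix $\eps\in\{0,1\}$. The {\em tiles} are the edges and squares, together with the single points if $\eps=1$. Let $T_\eps(U)$ be the number of partitions of $U\subseteq W$ into tiles.

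Let $B_\eps$ be the minimum over $z>0$ of
\[ b_\eps(z)=-\log z-1+\eps z+\tfrac12dz^2+\tfrac14Dz^4 .\]
It is attained at the root $z=z_\eps$ of $\eps z+dz^2+Dz^4=1$. We write
\[ \beta=Dz^4,\qquad q=1-\beta=\eps z+dz^2 .\]
In terms of $\tilde y=nN^2z^2$ the equation reads $\eps Nz+\tilde y+\frac12(1-\frac1n)\tilde y^2=N$, while $y+\frac12y^2=N$. Hence $\tilde y=y+O(\eps n^{-1/2}+n^{-1})$. It follows that $Nz_\eps=\sqrt{y/n}+O(1/n)$ and that $\beta,q$ are bounded away from zero. Since $b_1(z)=b_0(z)+z$, we also have $z_1\le B_1-B_0\le z_0$. Substituting into $b_0$ now gives
\begin{equation}\label{B}
NB_\eps-\log N!=\frac N2\log n+c_N+\eps\sqrt{y/n}+O(1/n).
\end{equation}
The two estimates that we need are
\begin{align}
\log T_\eps(U)&\le|W|B_\eps+|W\setminus U|(\log z+O(1))+O(\Delta)\quad\text{for all }U\subseteq W,\label{upper}\\
\log T_\eps(W)&\ge|W|B_\eps-O(\Delta).\label{lower}
\end{align}

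We deduce the theorem from these, taking $\eps=1$ for $f_N$ and $\eps=0$ for $f_N^{\rm top}$. A tiling of $W$ projects to an $N$-covering, and each covering has at most $(N!)^{2^n}$ lifts. So (\ref{B}) and (\ref{lower}) give the lower bounds.

For the upper bounds, write a covering as $m=m'+m''$, where $m'_X\in\{0,1\}$ is the parity of $m_X$ if $\dim X\le2$ and $m'_X=0$ otherwise. Fix $m''$ and put
\[ k(x)=N-\sum_{X\ni x}m''_X,\qquad U=\{(x,j):j\le k(x)\},\]
so that $|W\setminus U|=\sum m''_X|X|$. The faces in $m'$ are distinct, so $m'$ has exactly $\prod_xk(x)!\ge(N!)^{2^n}N^{-|W\setminus U|}$ lifts to tilings of $U$. By (\ref{upper}) the number of possible $m'$ is at most
\[ (N!)^{-2^n}e^{|W|B_\eps+O(\Delta)}\,t^{\sum m''_X|X|}\]
for some $t=O(n^{-1/2})$ independent of $m''$. The sum of the last factor over $m''$ is at most
\[ \prod_{\dim X\le2}(1-t^{2|X|})^{-1}\prod_{\dim X\ge3}(1-t^{|X|})^{-1}\le\exp\Big(2^{n+1}\big(t^2+nt^4+n^2t^8+\sum_{j\ge3}n^jt^{2^j}\big)\Big)=e^{O(2^n/n)} .\]
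Together with (\ref{B}), this gives the upper bounds.

\subsection{The upper bound}

We construct a random process that produces each tiling $P$ of $U$ with a probability bounded below. Since these probabilities sum to at most one, this bounds $T_\eps(U)$. The use of a random order comes from the entropy proofs of Radhakrishnan \cite{Rad} and Luria \cite{Lur}. To reach the stated error we stop placing squares shortly before the end, and then adjust the rates to cancel the dependence on $P$ that remains.

Time $s$ runs from 1 down to 0. A tile is {\em free} if it lies in $U$ and is disjoint from the tiles already placed. Each tile $C$ is placed at a rate $\mu_C(s)$, which depends on the tiles already placed and vanishes unless $C$ is free. The probability density for placing exactly the tiles of $P$, at times $s_C$, is $\prod_{C\in P}\mu_C(s_C)\exp(-\int_0^1\sum_C\mu_C)$. Take the $s_C$, $C\in P$, to be independent with densities $\ell_C$. Jensen's inequality gives
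\begin{equation}\label{jensen}
-\log\Pr(P)\le I(P):=\E\Big[\sum_{C\in P}\log\frac{\ell_C(s_C)}{\mu_C(s_C)}+\int_0^1\sum_C\mu_C(s)\,\extd s\Big].
\end{equation}
From now on $P$ is fixed and expectations are over these times. For $v\in U$ we write $s_v$ for the time of its tile.

Put $\delta=n^{-1/2}$ and
\[ L_0(s)=s,\qquad L_1(s)=\frac{(s-\delta)_+}{1-\delta},\qquad L=qL_0+\beta L_1,\qquad \kappa=\frac{L_1-L_0}L .\]
For a square $C$ let $\ell_C=L_1'$ and $\sigma(C)=q$. For other tiles let $\ell_C=L_0'$ and $\sigma(C)=-\beta$. Let $\sigma_v$ be the value of $\sigma$ on the tile of $P$ containing $v$, with $\sigma_v=0$ for $v\notin U$, and let $\sigma_A=\prod_{v\in A}\sigma_v$. Then $s_v$ has distribution function $L(1+\kappa\sigma_v)$. We have $qs\le L\le s$ and $|\kappa|\le q^{-1}\min(1,\delta/s)$, so $\int|\kappa|^j=O(\delta)$ for $j=2,3,4$. The weights $w_C=z^{|C|}$ obey
\begin{equation}\label{w}
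\sum_{C\ni v}w_C=1,\quad \sum_{C\ni v}w_C\sigma(C)=0,\quad \sum_{C\ni v}w_C\ell_C=L',\quad \sum_{C\ni u,v}w_C=O(1/n)\ \ (u\ne v).
\end{equation}
Call a set {\em generic} if it lies in $U$ and its points are in different tiles of $P$. By (\ref{w}), the tiles that contain two points of one tile of $P$ have total weight $O(|W|/n)$.

{\bf Step 1: the basic rates.} For free $C$ let
\[ \mu_C^0(s)=w_C\,\ell_C(s)\max(L(s),1/n)^{-|C|},\]
and let $I^0(P)$ be the corresponding value of (\ref{jensen}). The cutoff at $1/n$ changes $\E\log L(s_v)$ by $O(1/n)$. Integrating by parts,
\[ \E\log L(s_v)=\int\big(L'+\sigma_v(\kappa L)'\big)\log L=-1-\sigma_v\int\kappa L' .\]
The first term of (\ref{jensen}) is therefore
\begin{equation}\label{first}
-|U|(\log z+1)-\sum_v\sigma_v\int\kappa L'+O(|W|/n).
\end{equation}

In the second term, a generic tile contributes at most $w_C\int\ell_C\prod_{v\in C}(1+\kappa\sigma_v)$. This expression is nonnegative for every tile, so we may sum it over all tiles of $W$. By (\ref{w}) the result is
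\begin{equation}\label{second}
\sum_Cw_C+\sum_v\sigma_v\int\kappa L'+\sum_Ac_A\sigma_A,\qquad c_A=\sum_{C\supseteq A}w_C\int\ell_C\kappa^{|A|} .
\end{equation}
Here and below $A$ ranges over the subsets of tiles with $|A|\ge2$. The $c_A$ do not depend on $P$, and $\sum_{A\ni v}|c_A|=O(\delta)$ for each $v$. The sum of $|c_A|$ over the nongeneric $A\subseteq U$ is $O(\delta|W|/n)$.

A nongeneric tile $C\subseteq U$ meets $k<|C|$ tiles of $P$, and is free at time $s$ with probability at most $s^k$. There are three cases.

(i) If $k=|C|-1$ it contributes $O(w_C\log n)$, for a total of $O(\Delta)$.

(ii) If $C$ is a square with the same projection as a tile of $P$, it contributes $O(w_C\int_\delta^1s^{-3})=O(1/n)$. There are $O(|W|)$ such squares.

(iii) Otherwise $C$ is a square with $k\le2$, and no tile of $P$ contains a diagonal of $C$. Then $C$ is {\em split}, by which we mean a union of two opposite edges lying in two different tiles of $P$. It contributes $O(w_C\int_\delta^1s^{-2})\le Kn^{-3/2}$, for a constant $K$.

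Let $Y(P)$ be the number of split squares. The linear terms in (\ref{first}) and (\ref{second}) cancel, and we obtain
\begin{equation}\label{I0}
I^0(P)\le-|U|(\log z+1)+\sum_Cw_C+\sum_Ac_A\sigma_A+Kn^{-3/2}Y(P)+O(\Delta).
\end{equation}

{\bf Step 2: the correction.} For $v\in A$ let $\Pi_{A,v}(s)$ equal $\sigma_{A\setminus v}$ if all points of $A\setminus v$ have already been covered at time $s$, and zero otherwise. Let $Y_C(s)$ be the number of squares that have an edge in $C$ and the opposite edge in a tile already placed. Both quantities are determined by the tiles already placed. We define
\[ g_C=g_C'+g_C'',\qquad g'_C=\sigma(C)\sum_{v\in C}\sum_{A\ni v}2^{|A|}c_A\Pi_{A,v},\qquad g''_C=4Kn^{-3/2}Y_C\]
for $s\ge\frac12$, and take all of these to be zero for $s<\frac12$. As $Y_C=O(n)$ we have $g_C=O(\delta)$, so $\mu_C=\mu^0_C(1+g_C)$ are valid rates. For these rates,
\begin{equation}\label{I}
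I(P)\le I^0(P)-\E\sum_{C\in P}g_C(s_C)+\E\int_{1/2}^1\sum_C\mu_C^0g_C+O(\delta^2|W|).
\end{equation}

Consider the first expectation. If $A$ is generic then exactly one of its points is covered last, and this happens at a time at least $\frac12$ with probability $2^{-|A|}+O(\delta)$. Sets $A\not\subseteq U$ contribute nothing and have $\sigma_A=0$. Using the bound on the remaining $|c_A|$, we get
\[ \E\sum_{C\in P}g'_C(s_C)=\sum_Ac_A\sigma_A+O(\delta^2|W|).\]
With probability at least $\frac14$, both tiles meeting a given split square have times at least $\frac12$. The one placed second then counts that square. Hence
\[ \E\sum_{C\in P}g''_C(s_C)\ge Kn^{-3/2}Y(P).\]
These two terms cancel the terms of (\ref{I0}) that depend on $P$.

It remains to bound the second expectation in (\ref{I}). For $s\ge\frac12$ we have $\mu^0_C=O(w_C)$, and $\E\mu_C^0=w_C(1+O(\delta))$ if $C$ is generic. The placed tiles contain $O(|W|)$ edges, each opposite to $O(n)$ edges, and the tiles through an edge have weight $O(1/n)$. Hence $\sum_C\mu_C^0g''_C=O(n^{-3/2}|W|)$. Next,
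\[ \sum_C\mu_C^0g'_C=\sum_{v\in U}\sum_{A\ni v}2^{|A|}c_A\Big(\Pi_{A,v}\sum_{C\ni v}\sigma(C)\mu_C^0\Big).\]
The bracket is $O(1)$ and vanishes if $A\not\subseteq U$, so the nongeneric $A$ contribute $O(\delta|W|/n)$.

Now let $A$ be generic. Let $\nu_v$ be the weight of the nongeneric tiles through $v$, so that $\sum_v\nu_v=O(|W|/n+|W\setminus U|)$. Suppose that $C\ni v$ is generic and avoids the tiles of $P$ that meet $A\setminus v$. Then $\mu_C^0$ and $\Pi_{A,v}$ depend on different times and are independent. The tiles to be avoided cover at most 12 points, none of them $v$, so by (\ref{w}) the other $C\ni v$ have total weight $O(\nu_v+1/n)$. Since $\sum_{C\ni v}w_C\sigma(C)=0$, the bracket has expectation $O(\delta+\nu_v)$. The second expectation in (\ref{I}) is therefore $O(\delta^2|W|+|W\setminus U|)$.

Altogether, for every $P$,
\[ -\log\Pr(P)\le-|U|(\log z+1)+\sum_Cw_C+O(\Delta+|W\setminus U|).\]
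Since $|W|B_\eps=-|W|(\log z+1)+\sum_Cw_C$, this proves (\ref{upper}).

\subsection{The lower bound}

As in \cite{ABP,GKW}, we choose the squares first and then a matching on what is left. Our squares come from a random greedy process. For the matchings we use the following theorem of Lelarge \cite[Theorem 3]{Lel}. Suppose that the edges of a finite bipartite graph carry numbers $p_e\ge0$ with $m_u:=1-\sum_{e\ni u}p_e\ge0$ at each vertex $u$. Then, for $\omega>0$,
\begin{equation}\label{lel}
\log\sum_{\rm matchings}\omega^{\#\{\text{unmatched vertices}\}}\ge\sum_e\big(-p_e\log p_e+(1-p_e)\log(1-p_e)\big)+\sum_um_u\log\frac\omega{m_u} .
\end{equation}

{\bf Step 1: the squares.} Give each square of $W$ an independent Poisson clock of rate $1/D$. When a clock rings, accept the square if its four points are all uncovered. Let $\eta_v(t)$ be 1 if $v$ is uncovered at time $t$, and 0 otherwise. Let $\gamma(u,v)=\binom nr^{-1}$, where $r$ is the Hamming distance between the projections of $u$ and $v$. Let $f,g$ be bounded functions of the $\eta_v(t)$ on sets $A,A'$ respectively. We claim that, for $t=O(1)$,
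\begin{equation}\label{cov}
{\rm Cov}(f,g)=O\Big(\sum_{u\in A,\,v\in A'}\gamma(u,v)\Big).
\end{equation}

The argument is a standard one for particle systems, cf.\ \cite[Chapter I]{Lig}. Let $\mathsf P_s$ be the transition semigroup of the finite Markov chain $\eta$, and let $\nabla_C$ be the change in a function caused by a ring at $C$. Differentiating $\mathsf P_{t-s}(\mathsf P_sf\,\mathsf P_sg)$ in $s$ gives
\[ {\rm Cov}(f,g)=\int_0^t\frac1D\sum_C\E\big[(\nabla_C\mathsf P_sf\;\nabla_C\mathsf P_sg)(\eta(t-s))\big]\extd s .\]
Let $M_{uv}$ be $1/D$ times the number of squares containing $u$ and $v$, where we allow $u=v$. This matrix is symmetric with row sums 4. Run two copies of the chain with the same clocks, starting from states that differ only at $u'$. They can differ at $u$ at time $s$ only if $u'$ is linked to $u$ by a chain of squares ringing at increasing times. The expected number of such chains is at most $(e^{sM})_{u'u}$. Hence
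\[ \nabla_C\mathsf P_sf=O\Big(\sum_{u'\in C,\,u\in A}(e^{tM})_{u'u}\Big),\qquad {\rm Cov}(f,g)=O\Big(\sum_{u\in A,\,v\in A'}(Me^{2tM})_{uv}\Big).\]
The matrix $Me^{2tM}$ is nonnegative, has bounded row sums and is invariant under the symmetries of the cube. The symmetries fixing $u$ move $v$ through $\binom nr$ positions, and (\ref{cov}) follows.

By symmetry $\bar q(t)=\E\eta_v(t)$ is independent of $v$. From (\ref{cov}),
\[ \bar q\,'=-\frac1D\sum_{C\ni v}\E\prod_{u\in C}\eta_u=-\bar q^{\,4}+O(1/n),\]
where the sum is over squares. So $\bar q(t)=(1+3t)^{-1/3}+O(1/n)$ on bounded intervals, and there is $t_*=O(1)$ with $\bar q(t_*)=q$. We stop at $t_*$ and let $Q$ be the set of accepted squares, so that $\E|Q|=\beta|W|/4$.

The joint density of $Q$ and its acceptance times $t_C$ is $D^{-|Q|}e^{-\Lambda}$. Here $\Lambda$ is the time integral of the total acceptance rate, and $\E\Lambda=\E|Q|$. We compare this density with $\Pr(Q)\prod_{C\in Q}h(t_C)$, where $h=-\bar q\,'/\beta$ is a probability density on $[0,t_*]$. Acceptances occur at mean rate $-\bar q\,'|W|/4$. Positivity of relative entropy then bounds the Shannon entropy of $Q$ by
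\begin{align}
{\rm Ent}(Q)&\ge\E|Q|(\log D+1)+\frac{|W|}4\int_0^{t_*}(-\bar q\,')\log h\,\extd t\nonumber\\
&=|W|\Big(\frac\beta4\big(\log\frac D\beta+1\big)+\int_q^1\log x\,\extd x+O(1/n)\Big)\nonumber\\
&=|W|\Big(-\beta\log z-\frac{3\beta}4-q\log q+O(1/n)\Big).\label{ent}
\end{align}

{\bf Step 2: a fractional matching.} Write $\eta=\eta(t_*)$ and $\xi=\eta/q-1$, which is bounded and has mean zero. Let $\CA$ be the operator that averages over the $d$ neighbours of a point, and put $a=\CA\xi$. We claim that
\begin{equation}\label{mom}
\E\,\eta_ua_u=O(n^{-1}),\quad \E\,a_u^2=O(n^{-1}),\quad \E\,(\CA a)_u^2=O(n^{-2}),\quad \E\,(\CA(\xi a))_u^2=O(n^{-2}).
\end{equation}
Indeed, the mean of $\gamma$ between the ends of a simple random walk is $O(n^{-1})$ for walks of length 1 or 2, and $O(n^{-2})$ for walks of length 3 or 4. With (\ref{cov}) this gives the first three bounds.

The fourth quantity is the mean of $\xi_{u_2}\xi_{u_1}\xi_{v_1}\xi_{v_2}$, where $u,u_1,u_2$ and $u,v_1,v_2$ are independent walks. If $u_1,v_1$ have different projections, the expectation over $\xi$ is ${\rm Cov}(\xi_{u_2}\xi_{u_1},\xi_{v_1}\xi_{v_2})+O(n^{-2})$. Here $\gamma(u_1,v_1)=O(n^{-2})$ and the other three pairs are ends of walks of length 3 or 4, so this case contributes $O(n^{-2})$. The projections agree with probability $1/n$. In that case we regard the expectation as ${\rm Cov}(\xi_{u_2},\xi_{u_1}\xi_{v_1}\xi_{v_2})$, whose conditional mean is $O(1/n)$. This proves (\ref{mom}).

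On the edges $uv$ of $W$ define
\[ p^0_{uv}=\frac{\eta_u\eta_v(1-a_u-a_v)_+}{qd},\qquad r_u=\sum_vp^0_{uv},\qquad p_{uv}=\frac{p^0_{uv}}{\max(1,r_u,r_v)} .\]
Without the positive part, $r_u$ would be exactly $\eta_u\big(1-a_u^2-(\CA a)_u-(\CA(\xi a))_u\big)$. Taking the positive part increases $1-a_u-a_v$ by at most $(a_u+a_v)^2$. Hence $\E|r_u-\eta_u|=O(1/n)$ by (\ref{mom}). Also $\sum_e(p_e^0-p_e)\le\sum_u(r_u-1)_+$. The numbers $m_u=\eta_u-\sum_vp_{uv}$ are therefore nonnegative and obey
\[ \E\sum_um_u=O(|W|/n),\qquad \E\sum_ep_e=\frac{q|W|}2-O(|W|/n).\]
When $p_{uv}>0$ we have $-\log p_{uv}\ge\log(qd)+a_u+a_v$. The sum of $p_{uv}(a_u+a_v)$ over edges is $\sum_u(\eta_u-m_u)a_u$, which has mean $O(|W|/n)$. Hence
\[ \E\sum_e-p_e\log p_e\ge\frac{q|W|}2\log(qd)-O(\Delta).\]

{\bf Step 3: completing the tiling.} Let $\omega=1$ if $\eps=1$, and $\omega=1/n$ if $\eps=0$. Let $\Xi_Q$ be the sum on the left of (\ref{lel}) for the bipartite graph on the points not covered by $Q$. We apply (\ref{lel}) to $(1-\tau)p$, where $\tau=\eps z/q$, and use $(1-x)\log(1-x)\ge-x$. The vertex term at $u$ is at least $-\tau\log\tau-m_u$ if $\eps=1$, and at least $-m_u\log n$ if $\eps=0$. Since $q(1-\tau)=dz^2$, this gives
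\begin{align*}
\E\log\Xi_Q&\ge q|W|\Big(\frac{1-\tau}2\big(\log\frac{qd}{1-\tau}-1\big)-\tau\log\tau\Big)-O(\Delta)\\
&=|W|\Big(q\log\frac qz-\frac{dz^2}2\Big)-O(\Delta).
\end{align*}
By Jensen's inequality, $\log\sum_Q\Xi_Q\ge{\rm Ent}(Q)+\E\log\Xi_Q$, where the sum is over all sets of disjoint squares. We add (\ref{ent}) and note that $B_\eps=-\log z-\frac12dz^2-\frac34\beta$. The result is
\begin{equation}\label{Xi}
\log\sum_{U\subseteq W}\omega^{|W\setminus U|}T_0(U)=\log\sum_Q\Xi_Q\ge|W|B_\eps-O(\Delta).
\end{equation}
For $\eps=1$ the sum on the left is $T_1(W)$, which proves (\ref{lower}).

For $\eps=0$ we remove the single points by the gluing argument of \cite[Lemma 2.3]{GKW}. Let $W^+$ be the analogue of $W$ in dimension $n+1$, viewed as two copies of $W$. Two tilings of the same set $U$, one in each copy, extend to a tiling of $W^+$ on joining the two copies of each point of $W\setminus U$ by an edge. Different choices give different tilings. By the Cauchy-Schwarz inequality,
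\[ T_0(W^+)\ge\sum_UT_0(U)^2\ge(1+\omega^2)^{-|W|}\Big(\sum_U\omega^{|W\setminus U|}T_0(U)\Big)^2 .\]
By (\ref{B}), $B_0$ changes by $O(1/n)$ when $n$ increases by one. So (\ref{Xi}) gives (\ref{lower}) in dimension $n+1$, and hence for all large $n$. This completes the proof of Theorem~\ref{count}.

\end{document}
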